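\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}

\title{A linear colouring protocol for secret key exchange from a deal of cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the problem of secret key exchange from a deal of cards, Alice, Bob and the eavesdropper Cath are dealt random hands of sizes $a$, $b$ and $c$. Speaking only in public, Alice and Bob must agree, without any possibility of error, on a random string about which Cath has no information at all. Fischer and Wright bounded the length of this string by $\log_2\big(\binom{a+b+c}{a}/\binom{a+c}{a}\big)$, but known protocols fall short of the bound by a polynomial factor when Cath holds most of the deck. We give a protocol based on linear colourings of finite vector spaces.

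Our main result is that the Fischer--Wright bound is attained up to an absolute constant factor, and rounding, for all $a,b,c$. In particular, the largest hand against which a secret bit can be exchanged has order $ab$. If each communicating player holds a fraction $\beta$ of the cards, a deck of size $O(n/\beta^2)$ suffices for an $n$-bit key. This improves the bound $O(n/\beta^{2.71})$ of 1993, and the exponent $2$ is best possible.
\end{abstract}

\section{Introduction}

This article determines, up to a constant factor, how long a secret key can be obtained from a random deal of cards. The question comes from the work of Fischer, Paterson and Rackoff \cite{fpr} and of Fischer and Wright \cite{fw91,fw93,fw96}. An instance is given by a triple $(a,b,c)$, its {\em size}, and runs as follows.

\paragraph{The key exchange problem}
\begin{quote}
A deck of $d=a+b+c$ distinct cards is shuffled. Alice receives $a$ of them, Bob receives $b$, and Cath gets the rest. Nobody sees another player's hand.

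Alice and Bob may toss coins in private and talk for as long as they like, but Cath hears every word. When they finish, both must know the same string of $n$ bits, while for Cath all $2^n$ strings must be equally likely.

How large can $n$ be?
\end{quote}

Three assumptions should be kept in mind. Cath knows the protocol and has unbounded computing power. Alice and Bob share no secret before the deal. Finally, the protocol has to succeed for {\em every} deal and {\em every} outcome of the coins. The last requirement is the source of the difficulty; the expected length of a key is a different question \cite{dubois}.

The subject goes back to Winkler's bidding conventions for bridge \cite{winkler}; see \cite{rajsbaum} for a survey of the literature. The main known results are these.
\begin{enumerate}
\item One bit can be exchanged if $a+b\geq c+2$. It can also be exchanged if Alice and Bob each hold a fraction $\beta$ of a large enough deck, the bound on the deck being superpolynomial in $1/\beta$ \cite{fpr}.
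\item The first of these protocols extends to teams of players \cite{fw91}, and the sizes for which protocols of this kind produce a bit are characterized in \cite{msn}.
\item With the {\em transformation protocol} \cite{fw93}, players who each hold a fraction $\beta$ of the cards obtain $n$ bits from a deck of size $O(n/\beta^{2.71})$. For $n=1$ and $a=b$, this allows $c$ to grow roughly like $a^{1.58}$.
\item Koizumi, Mizuki and Nishizeki \cite{kmn} revised the transformation protocol and found exactly when their version succeeds.
\item No protocol produces more than $\log\psi(a,b,c)$ bits \cite{fw91,fw96}, where
\begin{equation}\label{psi}
\psi(a,b,c)=\frac{(a+b+c)!\,c!}{(a+c)!\,(b+c)!}=\prod_{i=1}^{a}\Big(1+\frac b{c+i}\Big).
\end{equation}
\end{enumerate}
Here and below, $\log$ is to base $2$. The last result leaves room for a deck of size $O(n/\beta^2)$, and for $c$ of order $ab$. As far as we know, the exponent $2.71$ has not been lowered, and it has remained open whether $\log\psi$ is the right order of magnitude.

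We show that it is. There is an absolute constant $\gamma>0$ such that $\lfloor\gamma\log\psi(a,b,c)\rfloor$ bits can be exchanged for every size (Theorem \ref{main}). The constant given by our proof is extremely small, so we also record a simpler bound with modest constants and exponent $1+\log 3<2.59$.

Our opening steps and Lemma \ref{dense} draw on the colouring protocol of Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano \cite{colouring}, which was designed for a different task, the generalized Russian cards problem. There the cards become points of a finite vector space, a colouring is chosen to separate a few candidate hands, and a player reveals only the colour of her hand. Safety is proved by swaps that preserve colours. Our later steps bear some resemblance to this method, but use many linear maps in succession. From \cite{fw93} we take the plan of shrinking portions of the deck in which each player has one card. Comparing parities in public is a standard tool in key agreement \cite{maurer}, and our way of merging groups of equal size resembles the pairing strategy for finding a majority \cite{saks}. The new ingredient is a test (Lemma \ref{test}) which turns the worst outcome of a colouring into a gain, together with a cheap way of preparing for it.

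Section \ref{model} fixes the model and recalls the upper bound. Section \ref{protocol} describes the protocol and proves that it is secure whenever it can be carried out. Section \ref{exec}, the core of the paper, shows how to carry it out. Section \ref{bounds} derives the bounds on key length, including those for teams.

\section{Protocols and secrecy}\label{model}

Throughout, $a,b\geq 1$, $c\geq 0$ and $d=a+b+c$. A {\em deal} is a partition $(A,B,C)$ of $\{1,\dots,d\}$ into sets of sizes $a,b,c$, and it is chosen uniformly at random.

\begin{definition}[Protocol]
In a {\em protocol}, Alice and Bob each draw a private random input from a finite set, independently of each other and of the deal. They then make a bounded number of public announcements, whose sequence is the {\em run}. The announcements made so far determine whether the protocol is over and, if not, who speaks next. Each announcement, and each player's final {\em output}, is a function of that player's hand and random input and of the preceding announcements.
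\end{definition}

We ask two things of a protocol.

\begin{definition}[Key exchange]
A protocol {\em exchanges $n$ bits} if
\begin{enumerate}
\item Alice and Bob always output the same {\em key} $\kappa\in\{0,1\}^n$, and
\item conditioned on any hand $C$ and run $\tau$ that can occur together, $\kappa$ is uniformly distributed.
\end{enumerate}
We write $K(a,b,c)$ for the largest $n$ for which such a protocol exists.
\end{definition}

The following is the two-player case of the bound of Fischer and Wright. We include a proof for completeness.

\begin{prop}[\cite{fw91,fw96}]\label{upper}
$K(a,b,c)\leq\log\psi(a,b,c)$.
\end{prop}

\begin{proof}
Take a protocol exchanging $n$ bits. Let $f_{\tau,\kappa}(A)$ be the probability that Alice, holding $A$ and hearing Bob's part of the run $\tau$, makes her part of $\tau$ and outputs $\kappa$. Define $g_{\tau,\kappa}(B)$ likewise, and put $F_{\tau,\kappa}=\sum_Af_{\tau,\kappa}(A)$ and $G_{\tau,\kappa}=\sum_Bg_{\tau,\kappa}(B)$. Extending the players' rules arbitrarily, we may run the protocol on any pair of hands, even overlapping ones. Hence
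\[\sum_\tau\Big(\sum_\kappa F_{\tau,\kappa}\Big)\Big(\sum_\kappa G_{\tau,\kappa}\Big)\leq\binom da\binom db.\]
There are $M=\binom db\binom{a+c}a$ deals. Counting only disjoint pairs of hands and using that the key is uniform given $\tau$, we get $F_{\tau,\kappa}G_{\tau,\kappa}\geq 2^{-n}M\Pr(\tau)$. By the Cauchy--Schwarz inequality, the term for $\tau$ above is at least $2^nM\Pr(\tau)$. Thus $2^nM\leq\binom da\binom db$, that is, $2^n\leq\psi(a,b,c)$.
\end{proof}

\section{The linear colouring protocol}\label{protocol}

Informally, the protocol goes as follows. Alice and Bob first cut out of the deck some {\em piles}, each containing one card of hers and one of his. Cath knows which two cards these are, but not who holds which. The players then regard each pile as part of a vector space, and narrow down the position of the two cards by announcing colours. Most piles are spoiled in the process. In those that survive, each player learns the other's card while Cath still cannot tell the two apart, and this gives one bit per pile.

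Call an ordered partition {\em balanced} if the sizes of its classes differ by at most one. Given a set $E$ and a subset $X$ with $s\geq1$ elements, there are balanced partitions of $E$ into $s$ classes with one element of $X$ in each, and their number depends only on $|E|$ and $s$. The first three steps are:
\begin{enumerate}
\item Alice announces a balanced partition of the deck into $a$ parts, chosen uniformly among those with one of her cards in each part.
\item For each part $E$, Bob announces the number $s_E$ of his cards in $E$. If $s_E\geq 1$, he also announces a balanced partition of $E$ into $s_E$ colour classes, chosen uniformly and independently among those with one of his cards in each class.
\item For each part with $s_E\geq1$, Alice announces the colour of her card.
\end{enumerate}

\begin{definition}[Pile]
A {\em pile} is a colour class $P$ named in Step 3. We identify $P$, in a fixed public way, with a subset of $\F^{\lceil\log|P|\rceil}$. It contains exactly one card $x_P$ of Alice and one card $y_P$ of Bob, and its {\em direction} is the non-zero vector $\delta_P=x_P+y_P$.
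\end{definition}

Write $x=(x_P)_P$, $y=(y_P)_P$ and $\delta=x+y$. For a set $S$ of piles, $\delta_S$ denotes the vector which agrees with $\delta$ on the piles of $S$ and is zero on the others.

From now on the players keep a public record. Each pile is either {\em active} or, permanently, {\em retired}. Each active pile $P$ has a subspace $V_P$ which is known to contain $\delta_P$. The {\em dimension} of $P$ is $\dim V_P$, its {\em weight} is $2^{-\dim V_P}$, and the weight of a family of piles is the sum of their weights. After Step 3 all piles are active and $V_P=\F^{\lceil\log|P|\rceil}$.

\begin{lemm}\label{initial}
After Step 3, the piles have total weight at least $ab/(8d)$.
\end{lemm}

\begin{proof}
Every part has $|E|\leq\lceil d/a\rceil\leq 2d/a$. If $s_E\geq 1$, the pile $P\subseteq E$ has $|P|\leq\lceil|E|/s_E\rceil\leq 4d/(as_E)$, so its weight is at least $1/(2|P|)\geq as_E/(8d)$. Now sum over $E$, using $\sum_Es_E=b$.
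\end{proof}

All further announcements are of one kind.

\begin{definition}[Question]
A {\em question} is a linear map $\lambda$ from $\bigoplus_{P\text{ active}}V_P$ to a finite $\F$-vector space of colours. We extend it linearly, in a fixed way, to the original spaces of the active piles, and let it ignore the retired ones. To {\em ask} $\lambda$, Alice announces the colour $\lambda(x)$ and Bob the colour $\lambda(y)$. The {\em answer} is their sum $\lambda(\delta)$.
\end{definition}

The choice of questions, and all changes to the record, will depend only on the piles and on earlier answers. Whenever we make an assertion about $\delta$, it is meant for every $\delta$ with non-zero components that leads to the answers heard so far.

If the players were to exchange their cards in the piles of $S$, both $x$ and $y$ would change by $\delta_S$. We need to keep track of the exchanges that Cath could not notice. They play the role that the swaps within a hue play in \cite{colouring}.

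\begin{definition}[Swappable set]
A set $S$ of piles is {\em silent} if $\lambda(\delta_S)=0$ for every question $\lambda$ asked so far. A set $T$ is {\em swappable} if it is the set of active members of some silent set. An active pile $P$ is {\em free} if $\{P\}$ is swappable.
\end{definition}

The silent set may depend on $\delta$, and the players need not know it. After Step 3 every pile is free.

\begin{lemm}\label{rules}
Let $T$ and $T'$ be swappable.
\begin{enumerate}
\item The symmetric difference $T\triangle T'$ is swappable.
\item If a question $\lambda$ with $\lambda(\delta_T)=0$ is asked, $T$ remains swappable.
\item If the piles of a set $R$ are retired, then $T\setminus R$ is swappable.
\end{enumerate}
\end{lemm}

\begin{proof}
The first claim follows from $\delta_{S\triangle S'}=\delta_S+\delta_{S'}$. For the second, if $T$ is the set of active members of $S$, then $\lambda(\delta_S)=\lambda(\delta_T)$ because $\lambda$ ignores retired piles. The third is immediate.
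\end{proof}

In particular, a swappable set is not affected by anything done to piles outside it. We shall use this without comment. We say that a family of piles {\em yields} a certain outcome if the players can always reach that outcome by asking finitely many questions about these piles alone, shrinking their spaces and retiring some of them.

\begin{definition}[Linear colouring protocol]
The {\em linear colouring protocol} for $n$ bits consists of Steps 1--3 followed by:
\begin{enumerate}
\item[4.] The players ask questions until they have $n$ free piles $Q_1,\dots,Q_n$ of dimension $1$.
\item[5.] For each $i$, they take the first coordinate at which the non-zero vector of $V_{Q_i}$ equals $1$. Alice's $i$-th bit is that coordinate of $x_{Q_i}$, and Bob's is the complement of that coordinate of $y_{Q_i}$.
\end{enumerate}
It is {\em executable} if the piles always yield $n$ free piles of dimension $1$.
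\end{definition}

\begin{theo}\label{secure}
If the linear colouring protocol for $n$ bits is executable, then it exchanges $n$ bits.
\end{theo}

\begin{proof}
The non-zero vector of $V_{Q_i}$ is $x_{Q_i}+y_{Q_i}$, so the outputs agree.

Fix a hand $C$ and a run $\tau$ that can occur together. They determine every pair $\{x_P,y_P\}=P\setminus C$, and hence $\delta$. Given $i$, we may therefore fix a set $S$ which at the end of the run is silent and has $Q_i$ as its only active member. Take a deal compatible with $C$ and $\tau$, and exchange Alice's and Bob's cards in all piles of $S$.

This leaves $C$ unchanged. Alice still has one card in each part, and it has the same colour as before. Bob still has $s_E$ cards in each part $E$, one in each colour class. So the announcements of Steps 1--3 have the same probability as before. The vector $\delta$ is unchanged, and $\lambda(x+\delta_S)=\lambda(x)$ and $\lambda(y+\delta_S)=\lambda(y)$ for every question in $\tau$. So Step 4 proceeds exactly as before.

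We thus have an involution on the deals compatible with $C$ and $\tau$ which preserves their conditional probabilities. It flips the $i$-th bit of the key and no other. As $i$ was arbitrary, the conditional distribution of the key is uniform.
\end{proof}

It remains to choose the questions. The obvious choice shows both what to aim for and what can go wrong.

\begin{exam}\label{naive}
Let $P$ be a free pile of large dimension, and ask a non-zero functional $\omega_P:V_P\to\F$. If the answer is $0$, we may replace $V_P$ by $\ker\omega_P$; the pile stays free and its weight doubles. If the answer is $1$, the two cards have different colours, so Cath sees who holds which.

About half of all directions give the answer $0$, so on average hardly any weight is lost. However, when we do this to many piles, every answer may happen to be $1$, and then nothing is left.
\end{exam}

\section{Executability}\label{exec}

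We shall lower the dimension of the piles while keeping almost all of their weight, whatever the answers. The idea is to gather the piles into groups on which the answers of Example \ref{naive} are either at least half zeros or all ones, and to deal with the second case by other means.

Until the end of Proposition \ref{level}, fix $j\geq2$ and a non-zero functional $\omega_P$ on $V_P$ for each pile $P$ of dimension $j$. For a set $U$ of such piles, let $w_U$ be the linear map with values in $\F^U$ given by $w_U(v)=(\omega_P(v_P))_{P\in U}$. We call $w_U(\delta)$ the {\em pattern} of $U$, and write $\one$ for the all-ones word.

\begin{definition}[Cell]\label{cell}
Let $0\leq e\leq s$. A {\em cell of type $(s,e)$} is a set $U$ of $2^s$ active piles of dimension $j$, together with a publicly known subspace $\Gamma\subseteq\F^U$ of dimension $s-e+1$, such that
\begin{enumerate}
\item $\one\in\Gamma$, and exactly half the entries of any non-constant word of $\Gamma$ are zero;
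\item the pattern of $U$ belongs to $\Gamma$;
\item every $T\subseteq U$ with $w_U(\delta_T)\in\Gamma$ is swappable.
\end{enumerate}
We call $e$ the {\em defect} of the cell.
\end{definition}

A single free pile of dimension $j$ is a cell of type $(0,0)$, with $\Gamma=\F$. The spaces $\Gamma$ that arise below are first-order Reed--Muller codes with every coordinate repeated $2^e$ times, built by the usual doubling construction \cite{ms}. We need no facts about them beyond the definition.

To {\em open} $U$ is to ask $w_U$, retire the piles whose entry in the answer is $1$, and replace $V_P$ by $\ker\omega_P$ for the others.

\begin{lemm}\label{open}
Let $U$ be a cell whose pattern is not $\one$. Suppose that $U$ is opened, possibly after further questions which depend on the piles of $U$ only through $w_U$. Then the surviving piles are free, have dimension $j-1$, and weigh at least as much in total as $U$ did.
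\end{lemm}

\begin{proof}
If $P$ survives, then $w_U(\delta_{\{P\}})=0\in\Gamma$. So $\{P\}$ was swappable, and all the subsequent questions vanish on $\delta_{\{P\}}$. Thus $P$ is free. The pattern is zero or non-constant, so at least half of the piles survive, each with its weight doubled.
\end{proof}

In this situation we say that $U$ is {\em opened without loss}.

Now consider the pattern $\one$. In this case the words $w_U(x)$ and $w_U(y)$ are complementary, so each player knows the other's word, and the words can serve as a one-time pad. The players do not know whether they are in this case, but they can act as if they were. They use the pad to guess part of the direction of one further pile, and then check the guess. A wrong guess proves that the pattern is not $\one$.

\begin{lemm}[Testing]\label{test}
Let $U$ be a cell of type $(s,e)$ and let $Z\notin U$ be a free pile of dimension $m>s-e$. Together they yield one of the following:
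\begin{enumerate}
\item $Z$ is retired and $U$ is opened without loss, or
\item $U$ is retired and $Z$ is a free pile of dimension $m-(s-e)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $m\geq\dim\Gamma$, there is a surjective linear map $\pi:V_Z\to\Gamma$. The first question is
\[\lambda_1(v)=\pi(v_Z)+w_U(v).\]
Its answer $z$ lies in $\Gamma$. Put $g=z+\one\in\Gamma$, and observe that
\begin{equation}\label{guess}
\pi(\delta_Z)=g\quad\text{if and only if}\quad w_U(\delta)=\one.
\end{equation}
The second question $\lambda_2$ sends $v$ to the class of $\pi(v_Z)$ in the quotient space $\Gamma/\{0,g\}$.

If the answer to $\lambda_2$ is not zero, then by (\ref{guess}) the pattern is not $\one$. We retire $Z$ and apply Lemma \ref{open}.

Suppose that the answer is zero, so that $\pi(\delta_Z)\in\{0,g\}$. Let $G\subseteq U$ be the support of the word $\pi(\delta_Z)$. We claim that
\begin{equation}\label{escort}
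w_U(\delta_G)=\pi(\delta_Z).
\end{equation}
If $\pi(\delta_Z)=0$, then $G$ is empty and this is trivial. Otherwise $\pi(\delta_Z)=g$, so the pattern is $\one$ by (\ref{guess}), and $w_U(\delta_G)$ is the word with support $G$, as claimed.

By (\ref{escort}), $w_U(\delta_G)\in\Gamma$. Hence, before the two questions, $G$ was swappable, and so was $T=G\cup\{Z\}$ by Lemma \ref{rules}. Moreover $\lambda_1(\delta_T)=0$ by (\ref{escort}), and $\lambda_2(\delta_T)=\lambda_2(\delta)=0$. So $T$ is still swappable, and once we retire $U$, the pile $Z$ is free.

Finally, $\delta_Z$ lies in $\pi^{-1}(\{0,g\})$, which has dimension at most $m-(s-e)$. We replace $V_Z$ by a subspace of dimension exactly $m-(s-e)$ containing it.
\end{proof}

The smallest case of the test is already useful.

\begin{cor}\label{three}
For $0\leq e<m$, any $3^e$ free piles of dimension $m$ yield a free pile of dimension $m-e$.
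\end{cor}

\begin{proof}
By induction it suffices to treat $e=1$. Take $j=m$. Two free piles form a cell of type $(1,0)$ with $\Gamma=\F^2$. Test this cell with the third pile. Both outcomes leave a free pile of dimension $m-1$.
\end{proof}

\begin{exam}
Three piles of four cards yield a free pile of dimension $1$, and so a secret bit.
\end{exam}

Each use of three piles in this way loses a third of their weight. To lose less, we need cells that are large compared with the cost of testing them. We build these by doubling.

\begin{lemm}[Merging]\label{merge}
Two disjoint cells $U,U'$ of the same type $(s,e)$ yield one of the following:
\begin{enumerate}
\item $U\cup U'$ is a cell of type $(s+1,e)$, or
\item one of the two is opened without loss, and the other either is opened without loss or becomes a cell of type $(s,s)$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\Gamma,\Gamma'$ be the two subspaces. Choose a linear map $\sigma:\F^U\to\F^{s-e}$ whose restriction to $\Gamma$ has kernel $\{0,\one\}$; this restriction is then onto. Choose $\sigma'$ likewise for $\Gamma'$, and ask $\lambda=\sigma\circ w_U+\sigma'\circ w_{U'}$.

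Suppose that the answer is zero. Then the pattern of $U\cup U'$ lies in
\[\Gamma''=\{(u,u')\in\Gamma\times\Gamma':\sigma(u)=\sigma'(u')\},\]
which contains $\one$ and has dimension $2(s-e+1)-(s-e)=(s+1)-e+1$. In a word of $\Gamma''$, either both halves are constant or neither is. So a non-constant word is $(0,\one)$, or $(\one,0)$, or has two non-constant halves, and in each case exactly half its entries are zero. If $T\subseteq U\cup U'$ satisfies $w_{U\cup U'}(\delta_T)\in\Gamma''$, then $T\cap U$ and $T\cap U'$ were swappable before the question, and $\lambda(\delta_T)=0$. By Lemma \ref{rules}, $T$ is swappable. This is the first outcome.

If the answer is not zero, ask $\sigma\circ w_U$ as well. Now both $\sigma(w_U(\delta))$ and $\sigma'(w_{U'}(\delta))$ are known, and at least one is non-zero. A cell whose value is non-zero has a non-constant pattern, and we open it without loss by Lemma \ref{open}. Suppose that one value, say that of $U$, is zero. Then the pattern of $U$ lies in $\{0,\one\}$. Any $T\subseteq U$ with $w_U(\delta_T)\in\{0,\one\}$ was swappable, and remains so because both questions vanish on $\delta_T$. Hence $U$, with the subspace $\{0,\one\}$, is a cell of type $(s,s)$.
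\end{proof}

An unsuccessful merge may leave a cell with a larger defect, which is more expensive to test. On the other hand, it disposes of at least half of the piles involved at no cost. The next proof weighs these two effects against each other. Put
\[\ell=\lfloor j/2\rfloor,\qquad h=2\log j,\qquad
\varepsilon_j=\frac1{j^2}+2\Big(\frac{2h}{\ell}\Big)^{3/2},\qquad
\rho_j=\frac{\ell\,2^\ell+1}{2^j}.\]

\begin{prop}\label{level}
A family of free piles of dimension $j\geq2$ and total weight $W$ yields a family of free piles of dimensions between $1$ and $j-1$ and total weight at least $(1-\varepsilon_j)W-\rho_j$.
\end{prop}

\begin{proof}
Let there be $t=2^jW$ piles. Set aside a reserve of $\lceil t/j^2\rceil$ of them, and regard each of the others as a cell of type $(0,0)$. Call a cell of type $(s,e)$ {\em ripe} if $3^e\leq 2^s/j^2$. As long as there are two unripe cells of the same type $(s,e)$ with $s<\ell$, apply Lemma \ref{merge} to them. The number of cells drops each time, so the process ends, and all cells have $s\leq\ell<j$. Cells opened along the way lose no weight. There are three kinds of remaining cells.

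\paragraph{1} {\em Ripe cells.} The sum of $3^e$ over these is at most $t/j^2$, so we can give each of them its own $3^e$ piles from the reserve. By Corollary \ref{three}, these yield a free pile $Z$ of dimension $j-e>s-e$. Test the cell with $Z$. Either the cell is opened without loss, or we obtain a free pile of dimension $j-s$. The weight $2^{s-j}$ of this pile is exactly that of the cell, and $1\leq j-s\leq j-1$ because ripe cells have $s\geq1$. So the weight of the ripe cells is preserved.

\paragraph{2} {\em Unripe cells with $s<\ell$.} There is at most one of each type, so they contain at most $\sum_{s<\ell}(s+1)2^s\leq\ell\,2^\ell$ piles.

\paragraph{3} {\em Unripe cells with $s=\ell$.} Let $\theta=\log3$. Since $3/2<\theta<1.585$, we have $\theta^3<4$. Any unripe cell of type $(s,e)$ satisfies $s<\theta e+h$, hence $s+2h<\theta(e+2h)$, and therefore
\begin{equation}\label{unripe}
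(s+2h)^{3/2}<2\,(e+2h)^{3/2}.
\end{equation}
During the merging process, let $\Phi$ be the sum of $2^s(e+2h)^{3/2}$ over all current cells. Initially $\Phi\leq t(2h)^{3/2}$. The first outcome of Lemma \ref{merge} does not change $\Phi$. The second replaces two unripe cells of type $(s,e)$ by at most one cell of type $(s,s)$, and by (\ref{unripe}) this decreases $\Phi$. Again by (\ref{unripe}), an unripe cell with $s=\ell$ contributes at least $\ell^{3/2}/2$ to $\Phi$ for each of its piles. So these cells contain at most $2t(2h/\ell)^{3/2}$ piles.

\medskip

Retire the unripe cells and what is left of the reserve. The loss is at most the initial weight of the reserve and of the unripe cells, which is at most
\[2^{-j}\Big(\frac t{j^2}+1+\ell\,2^\ell+2t\Big(\frac{2h}\ell\Big)^{3/2}\Big)=\varepsilon_jW+\rho_j.\qedhere\]
\end{proof}

These losses are summable over $j$, and this gives the result we have been working towards.

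\begin{theo}\label{weight}
There is an absolute constant $\gamma_0\in(0,1)$ such that every family of free piles of total weight $W$ yields $\lfloor\gamma_0W\rfloor$ free piles of dimension $1$.
\end{theo}

\begin{proof}
We have $\varepsilon_j=O((\log j/j)^{3/2})$ and $\rho_j=O(j2^{-j/2})$. Fix $J\geq1$ such that $\sum_{j>J}\varepsilon_j\leq1/2$ and $\sum_{j>J}\rho_j\leq 1$, and put
\[\gamma_0=\frac{(2/3)^J}{2(J+2)}.\]
We may assume that $\gamma_0W\geq 1$.

Let $j$ run from the largest dimension present down to $J+1$, and each time apply Proposition \ref{level} to all the piles which then have dimension $j$. If the total weight is $W'$ before this is done, it is at least $(1-\varepsilon_j)W'-\rho_j$ afterwards. We end with free piles of dimension at most $J$ and total weight at least $W/2-1$.

Let $t_j$ of them have dimension $j$. By Corollary \ref{three}, they yield at least
\[\sum_{j=1}^J\Big\lfloor\frac{t_j}{3^{j-1}}\Big\rfloor
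\geq\Big(\frac23\Big)^J\sum_{j=1}^J\frac{t_j}{2^j}-J
\geq(J+2)\gamma_0W-(J+1)\geq\gamma_0W\]
free piles of dimension $1$.
\end{proof}

\section{Finding the length of the key}\label{bounds}

Lemma \ref{initial} and Theorems \ref{secure} and \ref{weight} together show that, for every size,
\begin{equation}\label{sparse}
K(a,b,c)\geq\Big\lfloor\frac{\gamma_0\,ab}{8d}\Big\rfloor.
\end{equation}
This has the right order unless one of the two players holds nearly all the cards. In that case a single colouring is enough, provided that, as in \cite{colouring}, it distinguishes what Bob does not hold.

\begin{lemm}\label{dense}
$K(a,b,c)\geq a\,\big\lfloor\log\frac d{a+c}\big\rfloor$.
\end{lemm}

\begin{proof}
Let $r=\lfloor\log\frac d{a+c}\rfloor$. Bob announces a sequence of $a+c$ disjoint colour classes of $2^r$ cards, each containing exactly one card that he does not hold. He chooses uniformly among such sequences. They exist because $2^r(a+c)\leq d$, and their number does not depend on his hand. Alice announces the set of the $a$ colours of her cards.

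Each of these $a$ classes consists of one card of Alice and $2^r-1$ cards of Bob, so both know the position of her card in it. These positions are the key. Given $C$ and the run, each of the $2^{ra}$ choices of positions corresponds to exactly one deal, and all these deals produce the run with the same probability.
\end{proof}

We also need a rough estimate of the upper bound.

\begin{lemm}\label{estimate}
If $a\leq b$ and $u=b/(a+c)$, then $\log\psi(a,b,c)\leq4a\log(1+u)$.
\end{lemm}

\begin{proof}
If $u<1/2$, then $c>a$, so $c+i\geq(a+c)/2$ and each factor in (\ref{psi}) is at most $1+2u\leq(1+u)^2$. If $u\geq1/2$, we use $c+i\geq(a+c)i/a$ to bound the $i$-th factor by $(1+u)a/i$. The claim follows since $a^a/a!\leq3^a\leq(1+u)^{3a}$.
\end{proof}

We can now prove our main result.

\begin{theo}\label{main}
There is an absolute constant $\gamma>0$ such that, for all $a,b\geq1$ and $c\geq0$,
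\[\big\lfloor\gamma\log\psi(a,b,c)\big\rfloor\leq K(a,b,c)\leq\log\psi(a,b,c).\]
\end{theo}

\begin{proof}
The upper bound is Proposition \ref{upper}. For the lower bound take $\gamma=\gamma_0/128$. By symmetry we may assume $a\leq b$. Let $u=b/(a+c)$, so that $1+u=d/(a+c)$.

If $u\geq1$, Lemmas \ref{dense} and \ref{estimate} give $K\geq\frac a2\log(1+u)\geq\frac18\log\psi$. If $u<1$, then
\[\frac{ab}d=\frac{au}{1+u}\geq\frac{au}2\geq\frac a4\log(1+u)\geq\frac1{16}\log\psi,\]
and we apply (\ref{sparse}).
\end{proof}

In particular, we can tell how many cards Cath may hold before even one bit is out of reach.

\begin{cor}
A secret bit can be exchanged if $c+1\leq2^{-1/\gamma}ab$, and cannot be exchanged if $c+1>ab/\ln2$.
\end{cor}

\begin{proof}
The $i$-th factor in (\ref{psi}) lies between $\frac{c+1+ib}{c+1+(i-1)b}$ and $\exp\frac b{c+1}$. Hence
\begin{equation}\label{psibounds}
1+\frac{ab}{c+1}\leq\psi(a,b,c)\leq\exp\frac{ab}{c+1},
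\end{equation}
and both claims follow from Theorem \ref{main}.
\end{proof}

Next we turn to the setting of \cite{fw93}. A team of $k\geq2$ players each receive $\lfloor\beta d\rfloor\geq1$ cards, where $\beta\leq1/k$, and Cath receives the rest. The definitions of Section \ref{model} carry over, with all $k$ players required to output the key. The passage from two players to a team follows Fischer and Wright.

\begin{cor}\label{team}
The team can exchange $n\geq1$ bits whenever $d\geq n/(\gamma\beta^2)$. If $\beta\leq1/(2k)$, it cannot do so unless $d\geq n/(3(k-1)\beta^2)$.
\end{cor}

\begin{proof}
Let $d\geq n/(\gamma\beta^2)$ and $q=\lfloor\beta d/2\rfloor$. Then $q\geq\beta d/4$, so $K(q,q,d-2q)\geq n$ by (\ref{sparse}). Player $i$ privately chooses two disjoint $q$-subsets $L_i,R_i$ of her hand, uniformly at random. For each $i<k$, players $i$ and $i+1$ exchange an $n$-bit key $\kappa_i$, using $R_i$ and $L_{i+1}$ as their hands and fresh random inputs.

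Condition on Cath's hand and on all the unions $R_i\cup L_{i+1}$. The ways in which these disjoint sets split into two hands are then uniform and independent. So the keys $\kappa_1,\dots,\kappa_{k-1}$ are jointly uniform given all the runs. Finally, each player $i$ with $1<i<k$ announces $\kappa_{i-1}+\kappa_i$. Now the whole team knows $\kappa_1$, which is still uniform for Cath.

Conversely, let $a=\lfloor\beta d\rfloor$. A single player with $(k-1)a$ cards can divide them at random and simulate $k-1$ members of the team. So $n\leq K(a,(k-1)a,c)$ with $c=d-ka\geq d/2$. By Proposition \ref{upper} and (\ref{psibounds}), $n\leq3(k-1)\beta^2d$.
\end{proof}

Since $\gamma$ is so small, it is worth noting what Corollary \ref{three} gives on its own. For $a=b=\beta d$, the following bound requires a deck of size $O(n/\beta^{2.59})$.

\begin{prop}
$K(a,b,c)\geq\big\lfloor3a\,(b/(8d))^{\log3}\big\rfloor$.
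\end{prop}

\begin{proof}
Let $N$ be the sum of $3^{1-\dim V_P}$ over the active piles. By the proof of Lemma \ref{initial} and convexity, after Step 3 we have
\[N\geq3\sum_E\Big(\frac{as_E}{8d}\Big)^{\log 3}\geq3a\Big(\frac b{8d}\Big)^{\log3}.\]
While there are three piles of the same dimension $j\geq2$, trade them for one free pile of dimension $j-1$. This preserves $N$. At the end, the piles of dimension at least $2$ contribute less than $\sum_{j\geq2}2\cdot3^{1-j}=1$, so there are $\lfloor N\rfloor$ free piles of dimension $1$. Now apply Theorem \ref{secure}.
\end{proof}

\section{Conclusions and open questions}

We have found the order of magnitude of the longest key that two players can obtain from a deal of any size. The quantity $\log\psi(a,b,c)$ is the mutual information between their hands. So a fixed proportion of this information can always be turned into a key, with no error and no leakage, even though Cath sees all the other cards.

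The best constant remains unknown. Our $\gamma$ is tiny because the series $\sum\varepsilon_j$ converges slowly, and we have made no attempt to optimize it. It would be interesting to know whether $K(a,b,c)/(ab/c)$ has a limit when both $ab/c$ and $c/(a+b)$ tend to infinity.

For teams, Corollary \ref{team} gives the right order for each fixed $k$, but leaves a factor of order $k$ between the two bounds. Can a large team make do with a smaller deck than a pair of players?

Finally, our protocol has many rounds, and its first two steps are randomized. We do not know whether keys of the same order of length can be exchanged in a bounded number of rounds, or without private coins.

\end{document}
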